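\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\G{\mathcal{G}}
\def\LE{\mathrm{LE}}
\def\BE{\mathrm{BE}}
\def\bd{\mathbf{d}}
\def\bl{\boldsymbol{\ell}}
\def\bc{\mathbf{c}}
\def\eps{\varepsilon}
\def\lf{\lfloor}
\def\rf{\rfloor}

\begin{document}

\title{Colored loop-erased random walk at first passage times\\ and on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the edges of a loop-erased walk, taking a new color after each erased loop. Alappattu and Pitman showed that for the walk on the complete graph, stopped on reaching a set of $k$ vertices, the color changes are independent given the length, with probabilities $1/(k+i+1)$. We extend this theorem in two directions. First, we also stop the walk when its length reaches a given level. The color changes remain conditionally independent, and we find their probabilities and the law of the length exactly. This answers a question of Alappattu and Pitman. Second, we show that the limiting form of this law holds on every sequence of vertex-transitive graphs whose relaxation time is negligible compared with the intersection time of two walks. Here colors change at long loops, and colored segments are measured by duration or, under one further hypothesis, by their numbers of edges. The proof also gives convergence to the Rayleigh process without the bubble condition and the polynomial mixing bound used by Peres and Revelle and by Schweinsberg.
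\end{abstract}

\section{Introduction}

The {\it loop-erased walk} of a sequence $(X_t,t=0,1,\ldots)$ can be described by keeping track of the times not yet erased. Put $S_0=\{0\}$. If $X_t=X_u$ for some $u\in S_{t-1}$, call the pair $(u,t)$ a {\it loop} and put $S_t=S_{t-1}\cap[0,u]$. Otherwise put $S_t=S_{t-1}\cup\{t\}$. The loop-erased walk at time $t$ is the self-avoiding path $\L_t=(X_u,u\in S_t)$, and its {\it length} is $L_t=|S_t|-1$. For $u\in S_t$, we say that the vertex $X_u$, and the edge of $\L_t$ leading to it, were {\it born} at time $u$.

Alappattu and Pitman \cite{AP} give each edge the color in use at its birth, and take a fresh color after every loop. They study the walk on the complete graph, in the form where $X_0=N$ and $X_1,X_2,\ldots$ are independent and uniform on $[N]=\{1,\ldots,N\}$. Let
$$F_i=\prod_{l=1}^i\Big(1-\frac lN\Big)$$
be the birthday probability that $X_0,\ldots,X_i$ are distinct. Their main theorem concerns the first time $\zeta$ at which the walk is in $[k]$. It says that $\P(L_\zeta>j)=F_{k+j}/F_k$ and that, given $L_\zeta$, the color changes after the $i$th edge with probability $1/(k+i+1)$, independently for different $i$. They ask whether there is a similar description at the first passage time $\tau_m=\min\{t:L_t=m\}$. Our first result treats both stopping rules at once. We allow $k=0$, in which case $\zeta=\infty$.

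\begin{Theorem}\label{exact}
Let $0\le k<N$ and $1\le m\le N-\max(k,1)$. Put $\Delta=F_{k+m}$ and
$$U_i=\frac{F_{k+i}}N\sum_{n=k+i+1}^{k+m}\ \prod_{l=n+1}^{k+m}\Big(1-\frac lN\Big),\qquad 0\le i\le m.$$
Stop the colored walk on $[N]$ at time $\zeta\wedge\tau_m$. Let $\lambda$ be its length, and let $B_i$ be the event that its edges $i$ and $i+1$ have different colors. Then $1\le\lambda\le m$ and
\begin{equation}\label{tail}
\P(\lambda>j)=\frac{\Delta+kU_j}{\Delta+kU_0},\qquad 0\le j<m.
\end{equation}
Given $\lambda=j$, the events $B_1,\ldots,B_{j-1}$ are independent, with
\begin{equation}\label{prob}
\P(B_i\mid\lambda=j)=\frac1{k+i+1+\Delta/U_i}.
\end{equation}
\end{Theorem}

The theorem of \cite{AP} is the case $m=N-k$, where $\tau_m\ge\zeta$, $\Delta=0$ and $U_i=F_{k+i}/N$.

Our second result shows that the limiting form of Theorem \ref{exact} is not special to the complete graph. Let $P$ be a symmetric transition matrix on a set $V$ of size $N$, invariant under a transitive group of permutations, with eigenvalues $1=\beta_1>\beta_2\ge\cdots\ge\beta_N\ge0$. Examples are the independent uniform sequence above and the lazy random walk on any finite connected vertex-transitive graph. Let $X$ be the walk with matrix $P$ and uniform starting point, and put
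$$T=\Big(\sum_{j\ge2}(1-\beta_j)^{-2}\Big)^{1/2},\qquad
t_*=\min\Big\{t\ge1:\sum_{j\ge2}\beta_j^t\le\tfrac12\Big\}.$$
Then $t_*$ is the uniform mixing time, and $T$ is the order of the time that two independent walks need to intersect \cite{PSSS}. We consider a sequence of such matrices, with the index suppressed, and assume that
\begin{equation}\label{gap}
(1-\beta_2)T\to\infty .
\end{equation}
We will see that this is equivalent to $t_*=o(T)$.

A walk on a general graph makes many small loops, which should not change the color. So choose any integers $w$ with $2t_*\le w=o(T)$, call a loop $(u,v)$ {\it long} if $v-u\ge w$, and take a fresh color only after long loops. Remove from $\{1,\ldots,t\}$ the intervals $(u,v]$ of all long loops with $v\le t$. What remains splits into {\it runs} of consecutive integers, and two edges of $\L_t$ have the same color exactly when they were born in the same run. Let $\bd(t)$ list the sizes of the runs in order; these are the {\it durations} of the colored segments. Let $\bl(t)$ list the numbers of edges of $\L_t$ born in them. If all loops are long, both lists equal the composition studied in \cite{AP}. We write $|\cdot|$ for the sum of a list, so that $|\bl(t)|=L_t$. Convergence of lists means convergence of the number of terms and of each term.

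\begin{Theorem}\label{univ}
Assume (\ref{gap}). There are scaling constants $a\asymp T$ with the following properties.
\begin{enumerate}
\item[(i)] The process $(|\bd(\lf at\rf)|/a,\ t\ge0)$ converges in distribution, in the Skorokhod topology, to the Rayleigh process started at $0$. This is the process that grows at unit speed and, from position $y$, jumps at rate $y$ to a uniform point of $(0,y)$.
\item[(ii)] Let $\zeta$ be the hitting time of a possibly empty set $A\subset V$, and suppose that $\P(\zeta>a)\to e^{-\mu}$ for some $0\le\mu<\infty$. Fix $0<x<\infty$, and let $\sigma$ be the first time $t$ such that $X_t\in A$ or $|\bd(t)|\ge xa$. Put
$$H(y)=\int_y^x\exp\Big(\frac{(\mu+z)^2-(\mu+y)^2}2\Big)\,dz .$$
Then $\bd(\sigma)/a$ converges in distribution to the list of lengths into which an interval $[0,\Lambda]$ is divided by an independent Poisson process. Here $\Lambda\le x$, and for $0\le y<x$ the tail of $\Lambda$ and the rate of the Poisson process are
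\begin{equation}\label{limit}
\P(\Lambda>y)=\frac{1+\mu H(y)}{1+\mu H(0)}
\qquad\text{and}\qquad \frac1{\mu+y+1/H(y)} .
\end{equation}
If $\mu>0$, this also holds for $x=\infty$, with tail $e^{-\mu y-y^2/2}$ and rate $1/(\mu+y)$.
\item[(iii)] Suppose in addition that
\begin{equation}\label{long}
t_*=o\big(\E L_{\lf T\rf}\big).
\end{equation}
Then there are scaling constants $b$ such that (i) and (ii) hold with $\bl/b$ in place of $\bd/a$, including in the definition of $\sigma$.
\end{enumerate}
Both (\ref{gap}) and (\ref{long}) hold whenever $t_*T=o(N)$.
\end{Theorem}

The closest earlier result is due to Schweinsberg \cite{Sch}, building on \cite{EPW,PR,Sch4}. He proved that the uncolored length $L_t$ rescales to the Rayleigh process on the torus $\Z_n^4$, and on vertex-transitive graphs satisfying the bubble and mixing conditions of Peres and Revelle \cite{PR}:
\begin{equation}\label{PRcond}
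\max_{y,z}\sum_{t\le\sqrt N}(t+1)P^t(y,z)=O(1),\qquad
t_*=o(N^{1/2-\delta})\ \text{ for some }\delta>0 .
\end{equation}
See \cite{ANS,ABW} for related limit theorems for trees in the high-dimensional regime. Theorem \ref{univ} determines the colors on all the graphs of \cite{Sch}. Even without colors, it covers graphs for which both conditions in (\ref{PRcond}) fail. We follow \cite{PR,Sch} in cutting the walk into blocks. In place of their estimates on local loop-erasure, we apply Lawler's bijection between forward and backward erasure one block at a time.

Theorem \ref{exact} is proved in Section \ref{prf}, which also gives the law at a fixed time. Section \ref{loops} locates the long loops on a transitive graph, and Section \ref{length} compares lengths with durations. Section \ref{scal} completes the proof of Theorem \ref{univ} and gives consequences and examples. Section \ref{open} lists what remains open.

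\section{Proof of Theorem \ref{exact}}\label{prf}

For a Markov chain stopped on hitting a fixed set, the erased loops are well known to be independent given the loop-erased path; see \cite[\S9.5]{LL}. The time $\tau_m$ is not of this kind, so we apply the last-exit decomposition to the length instead. As observed in \cite{AP}, the length is a Markov chain. Before the walk is stopped, a step from length $i$ has the following outcomes:
\begin{itemize}
\item it closes a loop, leading to each of the lengths $0,\ldots,i$ with probability $1/N$;
\item it hits $[k]$, with probability $k/N$;
\item it leads to length $i+1$ without hitting $[k]$, with probability $q_i=(N-k-i-1)/N$.
\end{itemize}
For $0\le i<m$, an {\it excursion at level $i$} is a trajectory of at least one step from length $i$ to length $i$ which does not hit $[k]$ and whose intermediate lengths lie in $\{i+1,\ldots,m-1\}$. Let $p_i<1$ be the total probability of these excursions.

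\begin{Lemma}\label{exc}
Given $\lambda=j$, the events $B_1,\ldots,B_{j-1}$ are independent with probabilities $p_1,\ldots,p_{j-1}$. Moreover
\begin{equation}\label{mass}
\P(\lambda=j)=\frac{k/N}{1-p_{j-1}}\prod_{i=0}^{j-2}\frac{q_i}{1-p_i},\qquad 1\le j<m,
\end{equation}
and
\begin{equation}\label{rec}
p_{m-1}=\frac1N,\qquad p_i=\frac1N+q_i\,\frac{p_{i+1}}{1-p_{i+1}}\quad(0\le i<m-1).
\end{equation}
\end{Lemma}

\begin{proof}
The length increases only by unit steps. So a trajectory with $\lambda=j$, cut at its last visits to $0,\ldots,j-1$, decomposes uniquely into $M_0$ excursions at level $0$, a step up, $M_1$ excursions at level $1$, and so on, ending with $M_{j-1}$ excursions at level $j-1$ and a final step. The final step has probability $f_j=k/N$ if $j<m$, and $f_m=(N-m)/N$. Hence
$$\P(\lambda=j,\ M_0=n_0,\ldots,M_{j-1}=n_{j-1})=f_j\prod_{i=0}^{j-2}q_i\prod_{i=0}^{j-1}p_i^{n_i}.$$
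Given $\lambda=j$, the $M_i$ are therefore independent geometric variables. Since $B_i=\{M_i\ge1\}$, the first assertion follows. Summing over the $n_i$ gives (\ref{mass}).

The only excursion at level $m-1$ is a single step. An excursion at level $i<m-1$ is either a single step, or a step up followed by a trajectory in $\{i+1,\ldots,m-1\}$ and then a jump to $i$. Redirecting that last jump to $i+1$ does not change its probability. This puts the part after the step up in bijection with the nonempty strings of excursions at level $i+1$, which proves (\ref{rec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Note that $U_m=0$, that $U_i>0$ for $i<m$, and that $\Delta>0$ if $k=0$. Fix $0\le i<m$ and write $\kappa=k+i+1$. Separating the first term in the definition of $U_i$ gives $(N-\kappa)U_i=\Delta+NU_{i+1}$. Hence
\begin{equation}\label{ids}
\Delta+\kappa U_i=N(U_i-U_{i+1}),\qquad \Delta+\kappa U_{i+1}=Nq_i(U_i-U_{i+1}).
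\end{equation}
We show by downward induction that $p_i=U_i/(\Delta+\kappa U_i)$, which is (\ref{prob}). For $i=m-1$ both sides equal $1/N$. If the formula holds for $i+1$, then $p_{i+1}/(1-p_{i+1})=U_{i+1}/(\Delta+\kappa U_{i+1})$, so (\ref{rec}) and (\ref{ids}) give
$$p_i=\frac1N+\frac{U_{i+1}}{N(U_i-U_{i+1})}=\frac{U_i}{\Delta+\kappa U_i}.$$
Using (\ref{ids}) again,
$$\frac1{1-p_i}=\frac{N(U_i-U_{i+1})}{\Delta+(k+i)U_i},\qquad
\frac{q_i}{1-p_i}=\frac{\Delta+(k+i+1)U_{i+1}}{\Delta+(k+i)U_i}.$$
So (\ref{mass}) telescopes to $k(U_{j-1}-U_j)/(\Delta+kU_0)$, and (\ref{tail}) follows.
\end{proof}

The law at a fixed time, also asked for in \cite{AP}, comes directly from the usual decomposition of a path along its loop-erasure.

\begin{Proposition}\label{fixed}
For the unstopped walk on $[N]$, let $1\le j\le\min(n,N-1)$ and $D\subset[j-1]$. The probability that $L_n=j$ and that the color changes after exactly the edges numbered by $D$ is
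$$F_j\sum\ \prod_{i:\,n_i>0}\frac1N\Big(1-\frac iN\Big)^{n_i-1}.$$
The sum is over integers $n_0,\ldots,n_j\ge0$ with total $n-j$ such that $\{i\in[j-1]:n_i>0\}=D$.
\end{Proposition}

\begin{proof}
There are $N^jF_j$ possible values $(y_0,\ldots,y_j)$ of $\L_n$. A walk with this loop-erasure is obtained by inserting at each $y_i$ a closed walk of some number $n_i$ of steps, avoiding $y_0,\ldots,y_{i-1}$. If $n_i>0$, there are $(N-i)^{n_i-1}$ such closed walks. For $0<i<j$, the color changes at $y_i$ exactly when $n_i>0$. Each walk has probability $N^{-n}$.
\end{proof}

In particular, conditional independence fails at fixed times. Given $L_n=n-1\ge3$, the events $B_1$ and $B_2$ are disjoint and both have positive probability.

\section{The long loops of the walk on a transitive graph}\label{loops}

From now on we work in the setting of Theorem \ref{univ} and assume (\ref{gap}). Estimates are meant for all sufficiently late members of the sequence. Implied constants may depend on $\mu$ and on a time horizon $K$ introduced below. For a path $\omega$, we write $\omega[u,v]$ both for $(\omega_u,\ldots,\omega_v)$ and for its set of vertices.

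\subsection{Mixing and intersection estimates}

The matrix with entries $P^t(y,z)-1/N$ is positive semidefinite and has constant diagonal. So for $t\ge t_*$,
\begin{equation}\label{mix}
|NP^t(y,z)-1|\le\sum_{j\ge2}\beta_j^t\le2^{-\lf t/t_*\rf}.
\end{equation}
Put $\theta_j=(1-\beta_j)T$, so that $\sum_{j\ge2}\theta_j^{-2}=1$. For each fixed $\delta>0$, condition (\ref{gap}) gives
$$\sum_{j\ge2}\beta_j^{\lceil\delta T\rceil}\le\sum_{j\ge2}e^{-\delta\theta_j}\le\sup_{\theta\ge\theta_2}\theta^2e^{-\delta\theta}\to0 .$$
Thus $t_*=o(T)$. Conversely, $t_*=o(T)$ implies (\ref{gap}), since $t_*(1-\beta_2)\ge1-\beta_2^{t_*}\ge1/2$.

For a fixed set $B\subset V$, let $h_t(B)=\P(X[0,t]\cap B\ne\emptyset)$. In the next lemma, the first bound is due to Peres, Sauerwald, Sousi and Stauffer \cite{PSSS}. The second is an instance of the energy inequality for increasing processes. The third adapts an argument of Lyons, Peres and Schramm \cite{LPS} to a fixed time.

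\begin{Lemma}\label{inter}
There are absolute constants $c,C>0$ such that for $t_*\le t\le T$,
$$\E\,h_t(X[0,t])\le C\frac{t^2}{T^2},\qquad
\E\big[h_t(X[0,t])^2\big]\le C\frac{t^4}{T^4},\qquad
\E\,h_t(\L_t)\ge c\frac{t^2}{T^2}.$$
\end{Lemma}

\begin{proof}
Let $\tilde X$ be an independent copy of $X$, and let $\mathcal I$ count the pairs $(i,j)\in[0,t]^2$ with $X_i=\tilde X_j$. Put $G_t=\sum_{i=0}^tP^i$ and $Q_t=\sum_zG_t(y,z)^2$, which does not depend on $y$. Then
$$NQ_t=(t+1)^2+\sum_{j\ge2}\Big(\frac{1-\beta_j^{t+1}}{1-\beta_j}\Big)^2\in[T^2/4,\,5T^2].$$
It is proved in \cite[\S3]{PSSS} that $\P(\mathcal I>0)\le2^7(t+1)^2/(NQ_t)$ for independent stationary copies of a transitive chain. (Laziness, a standing convention of that paper, is not used in the proof.) This gives the first bound.

Next let $\phi_i=h_t(X[0,i])$ and $\phi_{-1}=0$. This sequence is nondecreasing, so
$$\phi_t^2\le2\sum_{i=0}^t(\phi_i-\phi_{i-1})(\phi_t-\phi_{i-1}).$$
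The last factor is at most $h_t(X[i,i+t])$, whose conditional mean given $X[0,i]$ is $\E\phi_t$ by transitivity. Hence $\E\phi_t^2\le2(\E\phi_t)^2$, which gives the second bound.

For the third, we have $\E\mathcal I=(t+1)^2/N$ and
$$\E\mathcal I^2=\sum_{y,z}\Big(\sum_{i,i'\le t}\P(X_i=y,X_{i'}=z)\Big)^2
\le\sum_{y,z}\Big(\frac{2(t+1)G_t(y,z)}N\Big)^2=4Q_t\,\E\mathcal I .$$
Let $j\le i\le t$, and condition on paths $X[0,i]$ and $\tilde X[0,j]$ with $X_i=\tilde X_j$. The continuations $X[i,t]$ and $\tilde X[j,j+t-i]$ are then exchangeable. So with probability at least $1/2$, the first vertex of $\L_i$ that lies on the continuation of $\tilde X$ comes no later along $\L_i$ than the first that lies on the continuation of $X$. In that case the former vertex belongs to $\L_t$. Thus the event $E$ that $\tilde X[0,t]$ meets $\L_t$ satisfies $\E[\mathcal I1_E]\ge\E\mathcal I/4$. By the Cauchy--Schwarz inequality, $\P(E)\ge(t+1)^2/(64NQ_t)$.
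\end{proof}

Put $g=2t_*$, and call $(u,v)$ a {\it coincidence} of $X$ if $X_u=X_v$ and $v-u\ge g$. Every long loop is a coincidence. Divide time into {\it cells} of $t_*$ consecutive integers. The two times of a coincidence lie in cells that are neither equal nor adjacent. By (\ref{mix}) and Lemma \ref{inter}, for any two cells,
\begin{equation}\label{cell}
\P(\text{some coincidence has one time in each cell})=O(t_*^2/T^2).
\end{equation}

\subsection{Relation to backward loop-erasure}

Write $\LE(\omega)$ for the loop-erasure of a finite path $\omega$. Its {\it backward erasure} $\BE(\omega)$ is obtained by reversing $\omega$, erasing loops, and reversing again. The next lemma is due to Lawler \cite[\S7.2]{Law}; we include the standard proof by determinants.

\begin{Lemma}\label{bij}
There is a bijection $\Phi$ of the set of finite paths in $V$ which preserves the first vertex, the last vertex and the multiset of directed steps, and which satisfies $\BE(\Phi\omega)=\LE(\omega)$.
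\end{Lemma}

\begin{proof}
Give each directed step its own commuting variable, and let $z$ be the matrix of these variables. For $U\subset V$ let $D(U)$ be the principal minor of $I-z$ on $U$. By Cramer's rule, the closed walks at $y$ inside $U$ have generating function $D(U\setminus\{y\})/D(U)$. A path with loop-erasure $\gamma$ is obtained by inserting at each vertex of $\gamma$ a closed walk avoiding the earlier vertices of $\gamma$. The generating function of these paths therefore telescopes to the weight of $\gamma$ times $D(V\setminus\gamma)/D(V)$. For backward erasure the closed walks avoid the later vertices, and the product is the same. So for each $\gamma$ and each multiset of steps, the two finite sets of paths have equal size.
\end{proof}

The advantage of backward erasure is that its final part is insensitive to the beginning of the path.

\begin{Lemma}\label{stable}
Let $\omega$ have $r\ge2s$ steps, and suppose that $\omega[0,s]\cap\omega[2s,r]=\emptyset$. Then the paths $\BE(\omega[i,r])$, $0\le i\le s$, have a common nonempty final part, and all their other vertices lie in $\omega[0,2s]$.
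\end{Lemma}

\begin{proof}
Erase loops while reading $\omega_r,\omega_{r-1},\ldots$. After $\omega_s$ has been read, consider the surviving vertices that were appended at indices in $[2s,r]$. They form an initial part of the current path, containing $\omega_r$. None of $\omega_{s-1},\ldots,\omega_0$ lies in this part, so it is never changed.
\end{proof}

Given a block length $r$, let {\it block $j$} be the set of times $((j-1)r,jr]$, and let $W_j=X[(j-1)r,jr]$, reindexed by $0,\ldots,r$. Consider the first vertex along $\L_{(j-1)r}$ that lies on $W_j$, and let $e_j\in[0,r]$ be the index of the last visit of $W_j$ to it. Then $\L_{jr}$ consists of $\L_{(j-1)r}$ up to that vertex, followed by
$$\eta_j=\LE(W_j[e_j+1,r]).$$
Thus $\eta_j$, which is empty if $e_j=r$, consists of the vertices of $\L_{jr}$ born in block $j$.

\begin{Lemma}\label{rearr}
There is a walk $X'$ with the same law as $X$ whose blocks $W'_j=X'[(j-1)r,jr]$ have the following properties. The path $W'_j$ is a function of $X[0,jr]$. It has the same endpoints and the same set of vertices as $W_j$, and the same conditional law given $X[0,(j-1)r]$. Finally,
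$$\eta_j=\BE(W'_j[e_j+1,r]).$$
\end{Lemma}

\begin{proof}
Form $W'_j$ from $W_j$ by replacing $W_j[e_j+1,r]$ with its image under $\Phi$. This preserves the endpoints, the set of vertices and the value of $e_j$. So for each fixed $X[0,(j-1)r]$, it defines a bijection of the $r$-step paths from $X_{(j-1)r}$. The bijection preserves the multiset of steps, and hence probabilities. Since $W'_1,\ldots,W'_{j-1}$ are functions of $X[0,(j-1)r]$, the concatenation $X'$ of the new blocks is a Markov chain with matrix $P$, started at $X_0$.
\end{proof}

\subsection{A Poisson limit for the long loops}\label{poi}

In this subsection take
$$\eps=(w/T)^{1/4}\to0,\qquad r=\lceil\eps T\rceil,\qquad s=\lceil\eps^2T\rceil,$$
so that $g\le w\ll s\ll r\ll T$. Define
$$\alpha=\E\,h_{r-s}(\L_{r-s}),\qquad a=r/\sqrt\alpha .$$
By Lemma \ref{inter}, $\alpha\asymp\eps^2$ and $a\asymp T$. This is the constant $a$ of Theorem \ref{univ}. Let $A$, $\zeta$ and $\mu$ be as in part (ii) of that theorem. Fix $K>1$ and put $J=\lceil K/\sqrt\alpha\,\rceil=O(1/\eps)$.

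Take $X'$ from Lemma \ref{rearr}, and call $Y_j=W'_j[s,r]$ the $j$th {\it core} of $X'$. For $1\le i<j\le J$, let $I_{ij}$ be the indicator that $Y_j$ meets $\BE(Y_i)$. For $1\le j\le J$, let $I_{0j}$ be the indicator that $Y_j$ meets $A$. Let $\Pi$ be a Poisson process of unit intensity on $\{(u,v):0<u<v\}$. Let $\zeta_\infty$ be an independent exponential variable of rate $\mu$, infinite if $\mu=0$.

\begin{Lemma}\label{poisson}
The point set $\{(i\sqrt\alpha,j\sqrt\alpha):i\ge1,\ I_{ij}=1\}$ and the variable $(\zeta/a)\wedge K$ converge jointly in distribution to $\Pi\cap\{v\le K\}$ and $\zeta_\infty\wedge K$.
\end{Lemma}

\begin{proof}
Successive cores are $s$ steps apart, and $s/t_*\ge\eps^{-2}$. By (\ref{mix}), their joint law is within total variation distance $J2^{-\lf s/t_*\rf}=o(1)$ of that of independent stationary paths. For independent cores, $\E I_{0j}=h_{r-s}(A)$, and $\E I_{ij}=\alpha$ for $i\ge1$ by Lemma \ref{bij}.

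We first estimate $h_{r-s}(A)$. Applying (\ref{mix}) to the time intervals $[2it_*,(2i+1)t_*]$ gives
$$\P(\zeta>a)\le\big(1-h_{t_*}(A)/2\big)^{\lf a/(2t_*)\rf}.$$
The left side is bounded away from zero, so $h_{t_*}(A)=O(t_*/T)$. By subadditivity, $h_t(A)=O(t/T)$ for $t\ge t_*$. Hence, with probability $1-O(Js/T)=1-O(\eps)$, none of the paths $W'_j[0,s]$, $j\le J$, meets $A$. On that event $\zeta$ lies in the first block $j$ with $I_{0j}=1$, and exceeds $Jr$ if there is none. Therefore
$$\P(\zeta>a)=(1-h_{r-s}(A))^{1/\sqrt\alpha}+o(1),$$
and so $h_{r-s}(A)/\sqrt\alpha\to\mu$.

We now use the Chen--Stein bound \cite[Theorem 2]{AGG}. Suppose that each member of a finite family of indicators has a set of neighbors, including itself, and is independent of the family of its non-neighbors. Then the total variation distance to independent Poisson variables with the same means is at most $4(b_1+b_2)$. Here $b_1$ is the sum of $\E I\,\E I'$ over ordered pairs of neighbors, and $b_2$ is the sum of $\E II'$ over ordered pairs of distinct neighbors.

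Take the cores independent, and call two indicators neighbors if they involve a common core $Y$. Distinct neighbors are conditionally independent given $Y$, and $\E(I_{ij}\mid Y)\le h_{r-s}(Y)$ if $i\ge1$ and $Y$ is $Y_i$ or $Y_j$. There are $O(\eps^{-3})$ pairs of distinct neighbors not involving $A$. Each contributes $O(\eps^4)$ to $b_2$, by the second bound of Lemma \ref{inter}. There are $O(\eps^{-2})$ pairs with one member of the form $I_{0j}$. Each contributes $O(\eps^{5/2})$, by the same bound and the Cauchy--Schwarz inequality. So $b_2=O(\eps^{1/2})$, while $b_1=O(\eps)$. The $I_{ij}$ may thus be replaced by independent Poisson variables, of mean $\alpha$ for $i\ge1$ and $(\mu+o(1))\sqrt\alpha$ for $i=0$. The lemma follows.
\end{proof}

It remains to show that these indicators, defined from $X'$, locate the long loops of $X$. Let $\G$ be the event that for each of $X$ and $X'$, the coincidences $(u,v)$ with $v\le Jr$ satisfy the following conditions.
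\begin{enumerate}
\item[(G1)] Both $u$ and $v$ are at distance more than $2s$ from every multiple of $r$.
\item[(G2)] $v-u>2r$.
\item[(G3)] For any two coincidences, the pairs of blocks containing them are equal or disjoint.
\end{enumerate}
Summing (\ref{cell}) over pairs of cells shows that (G1) fails with probability $O(Js/T)$ and (G2) with probability $O(r/T)$. If both hold and (G3) fails, then some core of the walk in question meets two other cores. By Lemma \ref{inter} and the comparison with independent cores, this has probability $O(J^3\eps^4)+o(1)$. Hence $\P(\G)\to1$.

Define {\it block cuts} recursively in $j$: a pair $1\le i<j\le J$ is a block cut if $I_{ij}=1$ and there is no block cut $(i',j')$ with $i'\le i\le j'<j$.

\begin{Lemma}\label{cuts}
On $\G$, the long loops $(u,v)$ of $X$ with $v\le Jr$ have $u>0$, with $u$ and $v$ in different blocks. For $1\le i<j\le J$, there is a long loop with $u$ in block $i$ and $v$ in block $j$ if and only if $(i,j)$ is a block cut.
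\end{Lemma}

\begin{proof}
The first sentence follows from (G1) and (G2). By (G2), a loop is long exactly when it is a coincidence.

If $I_{ij}=1$, then $X'$ has a coincidence between blocks $i$ and $j$, so $j\ge i+2$. Corresponding blocks of $X$ and $X'$ have the same vertices, so by (G1) $X$ also has a coincidence between blocks $i$ and $j$. It therefore suffices to consider pairs $(i,j)$ that carry a coincidence of $X$. For such a pair, $j\ge i+2$, and by (G3):
\begin{quote}
$(*)$ every coincidence $(u,v)$ of $X$ up to time $Jr$ with a time in block $i$ or block $j$ has $u$ in block $i$ and $v$ in block $j$.
\end{quote}
We use induction on $j$.

Suppose first that there is a block cut $(i',j')$ with $i'\le i\le j'<j$. By $(*)$, $i'<i<j'$. By induction, a long loop erased every vertex born in block $i$ before block $j$ began. So there is no loop between blocks $i$ and $j$, and $(i,j)$ is not a block cut.

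Suppose now that there is no such block cut. A loop that erases a vertex of $\eta_i$ born by time $ir-s$ is a coincidence, and hence long. By induction, no such loop occurs by time $(j-1)r$. So the vertices of $\L_{(j-1)r}$ born in block $i$ are those of $\eta_i$, except possibly for some in $W_i[r-s,r]$.

Next, $e_i<g\le s$, since otherwise $(i-1)r+e_i$ would be the later time of a coincidence, contrary to $(*)$. Also $W'_i[0,s]\cap W'_i[2s,r]=\emptyset$ by (G1). By Lemmas \ref{stable} and \ref{rearr}, the vertex sets of $\eta_i$ and $\BE(Y_i)$ agree outside $W'_i[0,2s]$.

By (G1) for both walks, the common vertex set of $W_j$ and $W'_j$ misses $W_i[r-s,r]\cup W'_i[0,2s]$, and $W'_j[0,s]$ misses $W'_i$. It follows that $I_{ij}=1$ exactly when $X$ visits, during block $j$, a vertex of $\L_{(j-1)r}$ born in block $i$. A long loop between the two blocks is such a visit. Conversely, the first such visit closes a long loop. Indeed, a loop erasing the visited vertex earlier in block $j$ would be a coincidence, and so by $(*)$ would be an earlier visit of the same kind.
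\end{proof}

\section{The length of the colored segments}\label{length}

A second application of Lemma \ref{rearr}, with much shorter blocks, gives a law of large numbers for the number of edges.

\begin{Lemma}\label{lln}
Assume (\ref{gap}) and (\ref{long}). There are numbers $\rho\in(0,1]$, depending only on $P$, such that for every fixed $K\ge1$,
$$\frac1{\rho T}\max_{t\le KT}\max_i|\ell_i(t)-\rho\,d_i(t)|\to0\quad\text{in probability},$$
where $\ell_i(t)$ and $d_i(t)$ are the terms of $\bl(t)$ and $\bd(t)$.
\end{Lemma}

\begin{proof}
In this proof only, take $r=3g$ and $J=\lceil KT/r\rceil$, and let $X'$ be given by Lemma \ref{rearr} for this block length. For $j\ge2$, continue the path $\BE(W'_{j-1})$ by the steps of $W_j$ and $W_{j+1}$, erasing loops chronologically. Let $\xi_j\in[0,r]$ be the number of surviving vertices that were appended during $W_j$.

Given $X[0,(j-2)r]$, the triple $(W'_{j-1},W_j,W_{j+1})$ is a walk of $3r$ steps from $X_{(j-2)r}$. By transitivity, $\xi_j$ is independent of $X[0,(j-2)r]$, and its law does not depend on $j$. It is also a function of $X[0,(j+1)r]$. So the $\xi_j$ are i.i.d.\ along each residue class modulo $3$. Put $\rho=\E\xi_2/r$. Then $\mathrm{Var}\,\xi_j\le\rho r^2$, and Doob's inequality gives
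\begin{equation}\label{doob}
\E\,\Xi^2=O(\rho Tt_*),\qquad\text{where }\ \Xi=\max_{n\le J}\Big|\sum_{j=2}^n(\xi_j-\rho r)\Big| .
\end{equation}

Let $\xi'_j$ be the number of vertices of $\L_{(j+1)r}$ born in block $j$. Call $j\le J$ {\it bad} if $j=1$, or if $X$ or $X'$ has a coincidence whose later time is in block $j-1$, $j$ or $j+1$. By (\ref{cell}), the number $n_{\rm bad}$ of bad indices has mean $O(1)$.

Suppose that $j$ is not bad. Then $e_{j-1}<g$ and $W'_{j-1}[0,g]\cap W'_{j-1}[2g,r]=\emptyset$. By Lemmas \ref{stable} and \ref{rearr}, the paths $\L_{(j-1)r}$ and $\BE(W'_{j-1})$ have a common nonempty final part, and all their other vertices lie in $X'[0,(j-1)r-g]$. This set misses $X'[(j-1)r,(j+1)r]$, which is the vertex set of $W_j$ and $W_{j+1}$. Erasure during these two blocks therefore acts in the same way on both paths, and $\xi'_j=\xi_j$.

At any time $t\ge(j+1)r$, block $j$ contributes at most $\xi'_j$ edges to $\L_t$. Hence $\E L_{\lf T\rf}\le\rho T+O(t_*)$, and (\ref{long}) gives
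\begin{equation}\label{small}
t_*=o(\rho T).
\end{equation}

By (\ref{cell}), with probability $1-O(w/T)$ every coincidence $(u,v)$ with $v\le KT$ has $v-u\ge w$. On this event, consider a run at a time $t\le KT$, and an index $j$ such that blocks $j$ and $j+1$ lie in the run. A vertex counted by $\xi'_j$ could be erased by time $t$ only by a loop that is a coincidence. That loop would be long, and would remove the birth time of the vertex from the run. So block $j$ contributes exactly $\xi'_j$ edges to $\L_t$. Such blocks cover all but at most $3r$ times of the run. Thus, for all $t\le KT$ and all $i$,
$$|\ell_i(t)-\rho\,d_i(t)|\le2\Xi+r(n_{\rm bad}+3).$$
By (\ref{doob}) and (\ref{small}), the mean of the right side is $o(\rho T)$.
\end{proof}

\section{Scaling limits}\label{scal}

\subsection{The colored Rayleigh process and the proof of Theorem \ref{univ}}

Go through the points $(u,v)$ of $\Pi$ in order of increasing $v$. Call $(u,v)$ a {\it cut} if $u$ does not lie in $(u',v']$ for any earlier cut $(u',v')$. Remove from $(0,t]$ the intervals $(u,v]$ of the cuts with $v\le t$, and let $\bc(t)$ list the lengths of the remaining intervals. The sum $\R_t=|\bc(t)|$ grows at unit speed. Cuts arrive at rate $\R_{t-}$, with $u$ uniform on the remaining set. So $\R$ is the Rayleigh process of Evans, Pitman and Winter \cite{EPW}. The partial sums of $\bc(t)$ before the last are the ladder indices considered in \cite{AP}.

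\begin{Proposition}\label{coupling}
Fix $K>1$. The walks, $\Pi$ and $\zeta_\infty$ can be defined on one probability space so that almost surely:
\begin{enumerate}
\item[(a)] $(\zeta/a)\wedge K\to\zeta_\infty\wedge K$;
\item[(b)] $\bd(n)/a\to\bc(t)$ whenever $n/a\to t\in(0,K)$ and no cut ends at $t$;
\item[(c)] $|\bd(\lf a\,\cdot\,\rf)|/a\to\R$ in the Skorokhod topology on $[0,K]$.
\end{enumerate}
Under (\ref{long}), statements (b) and (c) also hold with $\bl/b$ in place of $\bd/a$, where $b=\rho a$.
\end{Proposition}

\begin{proof}
We use the blocks of Section \ref{poi}. By Skorokhod's representation theorem, we may assume that the convergence in Lemma \ref{poisson} is almost sure and that $\G$ eventually holds. This gives (a).

The finitely many points of $\Pi\cap\{v\le K\}$ have distinct coordinates, all in $(0,K)$. Cuts and block cuts are determined by the order of the coordinates, according to the same rule. So the block cuts, multiplied by $\sqrt\alpha=r/a$, converge to the cuts. By Lemma \ref{cuts}, the long loops fall into groups, one for each block cut $(i,j)$. The intervals $(u,v]$ in a group all begin in block $i$ and end in block $j$. Their union is therefore a single interval, whose endpoints divided by $a$ converge to those of the corresponding cut. This gives (b).

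Each long loop in a group after the first removes at most $2r=o(a)$ further times. So (c) follows by using the piecewise linear time change that sends the end of each cut to the rescaled end of the first long loop of its group.

Under (\ref{long}), we may also assume that the convergence in Lemma \ref{lln}, with a horizon exceeding $Ka$, is almost sure. The number of runs stays bounded and $b\asymp\rho T$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Part (i) follows from Proposition \ref{coupling}(c), with $A$ empty.

For (ii), let $\tau$ be the first time that $\R$ reaches $x$, and put $\sigma_\infty=\zeta_\infty\wedge\tau$. If $x<\infty$, then from any lower position $\R$ reaches $x$ without jumping with probability at least $e^{-x^2/2}$, so $\tau<\infty$. Thus $0<\sigma_\infty<\infty$ almost surely in all the cases considered. Almost surely no jump of $\R$ starts exactly from $x$ or occurs at $\zeta_\infty$. So $\R$ crosses a finite level $x$ linearly at time $\tau$, and stays bounded away from $x$ on each interval $[0,t]$ with $t<\tau$. On $\{\sigma_\infty<K\}$, parts (a) and (c) of Proposition \ref{coupling} give $\sigma/a\to\sigma_\infty$, and then (b) gives $\bd(\sigma)/a\to\bc(\sigma_\infty)$. Letting $K\to\infty$ proves convergence in distribution to $\bc(\sigma_\infty)$. The same argument applies to $\bl/b$ under (\ref{long}).

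The law of $\bc(\sigma_\infty)$ depends only on $\mu$ and $x$, so it can be found from one example. Take the independent uniform sequence on $[N]$, with $w=2$, $A=[k]$ and $k=\lf\mu\sqrt N\rf$. Here $t_*=1$ and $T=\sqrt{N-1}$. A path of $r-s=o(\sqrt N)$ steps is self-avoiding with probability tending to one, so $\alpha\sim r^2/N$. Hence $a\sim\sqrt N$ and $\P(\zeta>a)\to e^{-\mu}$. With probability tending to one, $X_0\notin A$ and all loops up to time $\sigma$ are long. So the law of $\bd(\sigma)$ is within $o(1)$ in total variation of that in Theorem \ref{exact}, with $m=\lceil xa\rceil$ if $x<\infty$ and $m=N-k$ if $x=\infty$.

We have $F_i\sim e^{-i^2/(2N)}$ uniformly for $i=O(\sqrt N)$. For $x<\infty$, it follows that uniformly in $0\le i\le m$,
$$\frac{\sqrt N\,U_i}\Delta=\frac1{\sqrt N}\sum_{n=k+i+1}^{k+m}\frac{F_{k+i}}{F_n}=H\Big(\frac i{\sqrt N}\wedge x\Big)+o(1).$$
By (\ref{tail}), $\lambda/\sqrt N$ converges in distribution to $\Lambda$. By (\ref{prob}), the color changes are distributed as the successes before $\lambda$ in a sequence of independent trials, independent of $\lambda$. The success probability at $i=y\sqrt N$, multiplied by $\sqrt N$, converges uniformly to $H(y)/(1+(\mu+y)H(y))$. The rescaled successes therefore converge to the Poisson process in (\ref{limit}). For $x=\infty$ the same argument applies on compact intervals, with $\Delta=0$ and $U_j/U_0=F_{k+j}/F_k$; this is the calculation made in \cite{AP}. This proves (ii) and (iii).

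Finally, suppose that $t_*T=o(N)$. Since $T^2\ge N-1$, we get $t_*=o(T)$, and hence (\ref{gap}). Since $h_t(B)\le(t+1)|B|/N$, the third bound of Lemma \ref{inter} at $t=\lf T\rf$ gives $N/T=O(1+\E L_{\lf T\rf})$. This implies (\ref{long}).
\end{proof}

\subsection{First passage times and fixed times}

Both corollaries below assume (\ref{gap}). Under (\ref{long}) they also hold with $\bl/b$ in place of $\bd/a$.

\begin{Corollary}
For fixed $0<x<\infty$, the number of color changes along the loop-erased walk when $|\bd|/a$ first reaches $x$ is asymptotically Poisson with mean $x^2/2$.
\end{Corollary}

\begin{proof}
Take $A$ empty in Theorem \ref{univ}, so that $\mu=0$ and $\Lambda=x$. Since $H'(y)=-1-yH(y)$, the rate in (\ref{limit}) is the derivative of $y^2/2+\log(1+yH(y))$. As $H(x)=0$, its integral over $[0,x]$ is $x^2/2$.
\end{proof}

\begin{Corollary}
For fixed $t>0$, $\bd(\lf at\rf)/a$ converges in distribution to $\bc(t)$. This list has the single term $t$ with probability $e^{-t^2/2}$. On the event that it has $\nu+1\ge2$ terms, its partial sums $0<y_1<\cdots<y_\nu<y<t$ have density
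$$e^{-y^2/2}\sum_{i=1}^\nu\frac{e^{-y_i(t-y)}}{\prod_{j\ne i}(y_j-y_i)} .$$
\end{Corollary}

\begin{proof}
The convergence follows from Proposition \ref{coupling}(b). Let $0<u_1<v_1<\cdots<u_\nu<v_\nu<t$. The intervals $(u_i,v_i]$ are the maximal intervals removed by time $t$ exactly when each $(u_i,v_i)$ is in $\Pi$ and $\Pi$ has no other point $(u,v)$ with $v\le t$ and $u$ outside these intervals. With $\delta_i=v_i-u_i$, the excluded region has area $y^2/2+\sum_iy_i\delta_i$. For $\nu=0$ this gives the probability $e^{-t^2/2}$. For $\nu\ge1$, the change of variables from $(u_i,v_i)$ to $(y_i,\delta_i)$ has Jacobian one, and $\sum_i\delta_i=t-y$. So the density is $e^{-y^2/2}$ times the convolution of the functions $\delta\mapsto e^{-y_i\delta}$ on $(0,\infty)$, evaluated at $t-y$. This convolution is the displayed sum.
\end{proof}

\subsection{Examples}

Under the conditions (\ref{PRcond}), the identity $T^2=\sum_{t\ge0}(t+1)(NP^t(y,y)-1)$ and (\ref{mix}) give $T^2=O(N)$. So $t_*T=o(N)$, and all of Theorem \ref{univ} applies. This includes hypercubes, transitive expanders and the tori $\Z_n^d$ with $d\ge5$.

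For the lazy walk on $\Z_n^4\times\Z_M$ with $n\to\infty$, the numbers $1-\beta_j$ are comparable to $|p|^2/n^2+q^2/M^2$, where $p\in\Z^4$ and $q\in\Z$ run over centered residues modulo $n$ and $M$. Summing gives
$$t_*\asymp\max(n,M)^2,\qquad T^2\asymp n^4\log n+Mn^4+M^4 .$$
So (\ref{gap}) holds exactly when $M=o(n^{4/3})$. If also $M/\sqrt{\log n}\to\infty$, then $t_*T=o(N)$ and (\ref{long}) holds. By comparison, (\ref{PRcond}) requires $n^\delta\le M\le n^{4/3-\delta}$ for some $\delta>0$. For $M=\lf(\log n)^{3/4}\rf$, both conditions in (\ref{PRcond}) fail, yet all of Theorem \ref{univ} applies.

On $\Z_n^4$ itself, \cite[Theorem 1.1]{Sch} shows that $L_{\lf T\rf}$ is of order $n^2(\log n)^{1/6}$ in distribution. This verifies (\ref{long}), so Theorem \ref{univ} also gives the limit law of the numbers of edges of each color in four dimensions.

\section{Open questions}\label{open}

We used (\ref{long}) only to pass from durations to numbers of edges. Does it follow from (\ref{gap}) for lazy simple random walk on vertex-transitive graphs?

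Theorem \ref{univ} does not cover $\mu=0$ together with $x=\infty$, as when the walk runs until it hits one given vertex. On the complete graph, the proportions of the colors then converge, in reverse order, to uniform stick-breaking \cite{AP}. We expect the same under (\ref{gap}), but our estimates hold only for times of order $T$.

Finally, transitivity entered through the mixing and intersection estimates and through the independence of the variables $\xi_j$. What should replace (\ref{gap}) for reversible chains without this symmetry?

\end{document}
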